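\documentclass{article}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\E}{\mathbf{E}}

\title{\large\bfseries\MakeUppercase{Divisor sums over admissible tuples}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how small the total number of divisors of $n+h_1,\dots,n+h_k$ can be for an admissible tuple $(h_1,\dots,h_k)$. Using Selberg weights that depend on the sizes of individual prime factors, we prove that
\[
\liminf_{n\to\infty}\ \sum_{i=1}^k\tau(n+h_i)\le 0.525\,k^2
\]
for all large $k$. The best previous constant, due to Chen, is $0.745\ldots$. The choice of weights reduces to a variational problem for a single Poisson process. A lower bound for this problem shows that our argument cannot give a constant below $0.389$.
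\end{abstract}

\section{Introduction}

A tuple $\mathcal H=(h_1,\dots,h_k)$ of distinct integers is \emph{admissible} if it misses a residue class modulo every prime. Our subject is the quantity
\[
\rho_k:=\sup_{\mathcal H}\ \liminf_{n\to\infty}\ \sum_{i=1}^k\tau(n+h_i),
\]
where $\tau$ is the divisor function and $\mathcal H$ runs over admissible $k$-tuples. The prime $k$-tuples conjecture is the statement $\rho_k=2k$. Heath-Brown \cite{HB} proved that $\rho_k\le(c+o(1))k^2$ with $c=3/2$. The constant was then lowered by Ho and Tsang \cite{HT}, by Murty and Vatwani \cite{MV}, and by Chen \cite{Chen}, who obtained, respectively,
\[
c=1,\qquad c=\frac34,\qquad c=\frac{2126}{2853}=0.74518\ldots
\]

Bounds of this kind are proved by finding weights $w(n)\ge0$ for which
\begin{equation}\label{setup}
\sum_{x<n\le2x}\Big(\rho-\sum_{i=1}^k\tau(n+h_i)\Big)w(n)>0
\end{equation}
when $x$ is large. The weights of \cite{MV} give $c=1/(2\theta)$ if $\tau$ has exponent of distribution $\theta$; see \cite{Chen}. Even the conjectural value $\theta=1$ would therefore give them only $c=1/2$. We obtain $c=0.525$ from the classical value $\theta=2/3$. This improves only the constant, and the order of magnitude of $\rho_k$ remains open.

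\subsection*{From divisors to a variational problem}

Write the prime factors of a random integer as $p=y^t$, with $y$ large. The exponents $t$ behave like a Poisson process of intensity $dt/t$, and we treat a sieve weight as a function of this process.

\begin{defi}[Profiles]
Let $0<a<b$, and let $\omega$ be a Poisson process on $[a,b)$ of intensity $dt/t$. We write $|\omega|$ for the number of its points and $\omega+t$ for $\omega\cup\{t\}$. A \emph{profile} on $[a,b)$ is a measurable real function $\psi$ of $\omega$ with $0<\E[2^{|\omega|}\psi^2]<\infty$.
\end{defi}

\begin{defi}[Three functionals]
For a profile $\psi$ on $[a,b)$, put
\[
I(\psi):=\E\psi^2,\qquad T(\psi):=\frac1b\,\E\big[2^{|\omega|}\psi^2\big],\qquad
J(\psi):=aI(\psi)+\int_a^b\E\big(\psi(\omega+t)-\psi(\omega)\big)^2\,dt .
\]
\end{defi}

The ratio $T/I$ governs the weighted mean of $\tau$ for one shift. The ratio $J/I$ measures how much of the available level of distribution that shift uses.

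\begin{defi}[Variational constant]\label{defC}
We set
\[
C:=\inf\frac{J(\psi)\,T(\psi)}{I(\psi)^2},
\]
the infimum being over all $0<a<b$ and all profiles on $[a,b)$.
\end{defi}

The deepest input is the following form of the theorem of Selberg and Hooley, taken from \cite{PV}. Here $c_r$ is the Ramanujan sum and $\gamma$ is Euler's constant.

\begin{thm}[Divisors in progressions]\label{SH}
For every $\eta>0$, uniformly for $1\le q\le x$ and all integers $v$,
\[
\sum_{\substack{n\le x\\ n\equiv v\ (q)}}\tau(n)=\frac xq\sum_{r\mid q}\frac{c_r(v)}r\Big(\log\frac x{r^2}+2\gamma-1\Big)+O_\eta\big((x^{1/3}+q^{1/2})x^\eta\big).
\]
\end{thm}

\subsection*{Where the gain comes from}

There are two ways to improve a bound obtained from (\ref{setup}).
\begin{enumerate}
\item One can raise the exponent $2/3$. Chen does this for smooth moduli, using results of Irving \cite{Irving} and of Wu and Xi \cite{WX}.
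\item One can enlarge the class of weights. The coefficients in \cite{MV,Chen} have the form $\mu(d_1)\cdots\mu(d_k)F(\log d_1,\dots,\log d_k)$, so their absolute values depend only on the sizes of the divisors $d_i\mid n+h_i$.
\end{enumerate}
We take the second route and let the coefficients depend on how each $d_i$ factors. Coefficients of this sort are familiar from mollifiers for the zeta function \cite{Feng}. Our profile is
\begin{equation}\label{ansatz}
\psi(\omega)=Q(\omega)\prod_{t\in\omega}g(t),\qquad g(t)=1-\frac1{1+t},
\end{equation}
where $Q$ is a quadratic correction described in Section \ref{sec:calc}. In the variational problem for gaps between primes, products of reciprocals were used by Maynard \cite{Maynard}, and Lewulis \cite{Lewulis} multiplied them by a polynomial and evaluated the resulting quotient directly. There the product runs over the shifts, while in (\ref{ansatz}) it runs over the prime factors of one shift.

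\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
$g(t)$ & $Q$ & $JT/I^2$ & resulting constant $c$\\
\midrule
$1-e^{-t}$ & $1$ & $e^\gamma/4$ & $3/4$\\
$t/(1+t)$ & $1$ & $1/e$ & $0.6196\ldots$\\
$t/(1+t)$ & quadratic & $0.3115\ldots$ & $0.5247\ldots$\\
\bottomrule
\end{tabular}
\caption{Limiting values as $a\to0$ and $b\to\infty$. The first row recovers the constant of \cite{MV}.}
\label{tab}
\end{table}

\begin{thm}\label{main}
There is a $k_0$ with the following property. If $k\ge k_0$ and $\mathcal H$ is an admissible $k$-tuple, then for all large $x$ there are $\gg_{\mathcal H}x(\log x)^{-k}$ integers $n\in(x,2x]$ such that $\prod_i(n+h_i)$ is squarefree and
\[
\sum_{i=1}^k\tau(n+h_i)\le0.525\,k^2 .
\]
In particular, $\rho_k\le0.525\,k^2$ for $k\ge k_0$.
\end{thm}

Since $3e^{-\gamma}\cdot0.3116<0.5249$, this follows from the next result.

\begin{thm}\label{general}
Theorem \ref{main} holds with $0.525$ replaced by any constant larger than $3e^{-\gamma}C$. Moreover,
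\[
\frac{25}{108}\le C\le0.3116 .
\]
\end{thm}

The first assertion is proved in Sections \ref{sec:red}--\ref{sec:sieve}, and the bounds on $C$ in Sections \ref{sec:calc} and \ref{sec:lower}. In Section \ref{sec:lower} we also show that no choice of polynomial weight in our argument does better than $3e^{-\gamma}C$.

\section{Reduction to polynomial weights}\label{sec:red}

We use two standard facts about Poisson processes \cite{LP}. The first is the Mecke formula
\begin{equation}\label{mecke}
\E\sum_{t\in\omega}F(t,\omega)=\int_a^b\E F(t,\omega+t)\,\frac{dt}t .
\end{equation}
The second is the change of intensity. If $f\ge0$ is bounded, and $\E_\nu$ denotes expectation for the Poisson process of intensity $d\nu=f(t)\,dt/t$, then
\begin{equation}\label{tilt}
\E\Big[F(\omega)\prod_{t\in\omega}f(t)\Big]=\frac ab\,e^{\nu([a,b))}\,\E_\nu F .
\end{equation}

Given a partition $a=t_0<\dots<t_r=b$, let $N_j:=|\omega\cap[t_{j-1},t_j)|$. These are independent Poisson variables with means $\lambda_j:=\log(t_j/t_{j-1})$. For a polynomial $P(N_1,\dots,N_r)$, define
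\[
D(P):=\sum_{j=1}^rt_j\lambda_j\,\E(\Delta_jP)^2,
\]
where $\Delta_j$ is the forward difference in $N_j$. We have $J(P)=aI(P)+\sum_j(t_j-t_{j-1})\E(\Delta_jP)^2$. Hence
\begin{equation}\label{DJ}
J(P)-aI(P)\le D(P)\le J(P)\max_j\frac{t_j}{t_{j-1}} .
\end{equation}

\begin{lemma}[One shift]\label{one}
For every $\varepsilon>0$ there are a partition with $a\le\varepsilon$ and a polynomial $P$ such that
\[
I(P)=1,\qquad D(P)<1,\qquad T(P)<C+\varepsilon .
\]
\end{lemma}

\begin{proof}
Choose a profile with $JT/I^2<C+\varepsilon$. The dilation $t\mapsto ut$ preserves $I$, multiplies $J$ by $u$ and divides $T$ by $u$. So we may assume that
\begin{equation}\label{strict}
J(\psi)<I(\psi),\qquad T(\psi)<(C+\varepsilon)I(\psi).
\end{equation}
For $a'<a$, extend $\psi$ to $[a',b)$ by making it vanish whenever $\omega$ meets $[a',a)$. This multiplies each of $I$, $J$, $T$ by $a'/a$. So we may also assume that $a\le\varepsilon$.

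By (\ref{mecke}),
\[
\int_a^b\E\,\psi(\omega+t)^2\,dt=\E\Big[\psi^2\sum_{t\in\omega}t\Big]\le b^2\,T(\psi).
\]
Thus the quadratic forms $I$ and $J$ are continuous in the norm $T^{1/2}$. By (\ref{tilt}), this is a multiple of the $L^2$ norm for the Poisson process of intensity $2\,dt/t$.

Take the nested partitions of $[a,b)$ into $2^\ell$ intervals of equal logarithmic length. Functions of the counts $N_j$ are dense by martingale convergence, and polynomials are dense in $L^2$ of a finite product of Poisson laws. Hence some polynomial $P$ satisfies (\ref{strict}), and we normalize it so that $I(P)=1$. It is still a polynomial for every finer partition, and (\ref{DJ}) gives $D(P)<1$ once the partition is fine enough.
\end{proof}

Now let $\omega_1,\dots,\omega_k$ be independent copies of $\omega$, with counts $N_{ij}$. The \emph{weighted degree} of a polynomial in these counts is obtained by giving $N_{ij}$ the degree $t_j$. For such a polynomial $\Psi$, write
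\[
T_i(\Psi):=\frac1b\,\E\big[2^{|\omega_i|}\Psi^2\big].
\]
As in \cite{Maynard}, we truncate a product and control the truncation by the law of large numbers.

\begin{lemma}[Many shifts]\label{many}
Fix $\varepsilon$ and the partition of Lemma \ref{one}. For every large $k$ there is a polynomial $\Psi$ of weighted degree at most $k$ with $\E\Psi^2=1$ and $T_i(\Psi)<C+\varepsilon$ for all $i$.
\end{lemma}

\begin{proof}
The orthonormal (Charlier) polynomials $p_n$ for the Poisson law of mean $\lambda$ satisfy $\Delta p_n=\sqrt{n/\lambda}\,p_{n-1}$. Expand $P$ in the orthonormal basis $\prod_jp_{n_j}(N_j)$, and let $P_e$ be the sum of the terms with $\sum_jn_jt_j=e$. The finitely many nonzero $P_e$ are orthogonal, $P_e$ has weighted degree $e$, and
\[
\sum_eI(P_e)=1,\qquad\sum_ee\,I(P_e)=D(P)<1 .
\]
Put
\[
\Psi_0:=\sum_{e_1+\dots+e_k\le k}P_{e_1}(\omega_1)\cdots P_{e_k}(\omega_k).
\]
Let $\xi_1,\xi_2,\dots$ be independent variables taking the value $e$ with probability $I(P_e)$, and let $P_{\le u}:=\sum_{e\le u}P_e$. Orthogonality in all the variables, and then in $\omega_2,\dots,\omega_k$ only, gives
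\[
\E\Psi_0^2=\mathbf P(\xi_1+\dots+\xi_k\le k),\qquad T_1(\Psi_0)=\E\,T\big(P_{\le k-\xi_2-\dots-\xi_k}\big).
\]
Since $\E\xi_1<1$, the first quantity tends to $1$. In the second, the truncation equals $P$ with probability tending to $1$, and only finitely many truncations exist. So $T_1(\Psi_0)\to T(P)$. The polynomial $\Psi_0$ is symmetric in $\omega_1,\dots,\omega_k$, and it remains to normalize it.
\end{proof}

\section{Properties of the local model}\label{sec:local}

In this section and the next, $\mathcal H$ is fixed and $x\to\infty$. Implied constants may depend on all fixed data.

Let $Y\ge2$, and let $\Pi$ be the product of the primes below $Y$. For a prime $p$ and a class $v \bmod p$, put
\[
\pi_p(v):=\frac{p+c_p(v)}{p^2},\qquad\zeta_p(v):=-\frac{2c_p(v)\log p}{p+c_p(v)} .
\]
Recall that $c_p(v)$ equals $p-1$ if $p\mid v$ and $-1$ otherwise. Therefore
\begin{equation}\label{local}
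\sum_v\pi_p(v)=1,\qquad\sum_v\pi_p(v)\zeta_p(v)=0,\qquad\zeta_p(v)\le\frac{2\log p}{p-1}.
\end{equation}
Let $\mathbf M_0$ denote the uniform average over $n\in\mathbf Z/\Pi\mathbf Z$. For $1\le i\le k$, let $\mathbf M_i$ denote the average for the probability measure $\prod_{p<Y}\pi_p(n+h_i)$. Under each of these measures the residues of $n$ modulo different primes are independent.

We say that $F\colon\mathbf Z/\Pi\mathbf Z\to\mathbf R$ has \emph{level} $R$ if
\[
F(n)=\sum_{q\mid\Pi,\ q\le R}\ \sum_{v\bmod q}\alpha_{q,v}\mathbf 1_{n\equiv v\ (q)},\qquad\sum_v|\alpha_{q,v}|\ll\tau(q)^{O(1)} .
\]

\begin{lemma}[Transfer]\label{transfer}
Let $F$ have level $x^\theta$, where $\theta<2/3$ is fixed. Then, for some $\delta>0$,
\[
\sum_{x<n\le2x}F(n)=x\,\mathbf M_0F+O(x^{1-\delta}).
\]
If also $F\ge0$, then for each $i$,
\[
\sum_{x<n\le2x}\tau(n+h_i)F(n)\le x\big(\log x+2\log Y+O(1)\big)\mathbf M_iF+O(x^{1-\delta}).
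\]
\end{lemma}

\begin{proof}
The first formula follows by counting integers in progressions. For the second, note that for squarefree $q$,
\[
\frac1q\sum_{r\mid q}\frac{c_r(v)}{r^{1+2u}}=\prod_{p\mid q}\frac1p\Big(1+\frac{c_p(v)}{p^{1+2u}}\Big).
\]
At $u=0$ this has value $\prod_{p\mid q}\pi_p(v)$ and logarithmic derivative $\sum_{p\mid q}\zeta_p(v)$. Put
\[
Z(n):=\log(4x)+2\gamma-1+\sum_{p<Y}\zeta_p(n+h_i).
\]
For $q\mid\Pi$ with $q\le x^\theta$, Theorem \ref{SH} gives
\[
\sum_{\substack{x<n\le2x\\ n\equiv v\ (q)}}\tau(n+h_i)=x\,\mathbf M_i\big[\mathbf 1_{n\equiv v\ (q)}\,Z\big]+O(x^{1/3+\eta}),
\]
because the primes $p\nmid q$ contribute nothing to the average, by (\ref{local}). Summing against $\alpha_{q,v}$ gives $x\,\mathbf M_i[FZ]+O(x^{\theta+1/3+2\eta})$, and we take $\eta$ small. By (\ref{local}) and Mertens' theorem, $Z\le\log x+2\log Y+O(1)$ everywhere. Since $F\ge0$, the lemma follows.
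\end{proof}

The smallest primes are removed by the fundamental lemma \cite[Lemma 6.8]{FI}, in the following form. Let $z\ge2$, $\kappa>0$ and $\sigma\ge9\kappa+1$. There are upper and lower sieve weights $\beta_d^\pm\in\{0,\pm1\}$, supported on squarefree $d\le z^\sigma$ composed of primes below $z$, such that
\[
\Big|\sum_d\beta_d^\pm f(d)\prod_{p<z}(1-f(p))^{-1}-1\Big|\le e^{9\kappa+1-\sigma}K^{10}
\]
for every multiplicative $f$ satisfying $0\le f(p)<1$ and
\[
\prod_{u\le p<z}(1-f(p))^{-1}\le K\Big(\frac{\log z}{\log u}\Big)^\kappa\qquad(2\le u<z).
\]

Let $k_p$ be the number of classes occupied by $\mathcal H$ modulo $p$. Let $S(n)$ be the indicator that $\prod_i(n+h_i)$ has no prime factor below $z$, and put
\[
V:=\prod_{p<z}\Big(1-\frac{k_p}p\Big).
\]

\begin{lemma}[Small primes]\label{small}
There is an absolute constant $B\ge2$ such that, for $2\le z\le Y$, there are functions $S^-\le S\le S^+$ of level $z^{Bk}$, depending only on the residues of $n$ modulo the primes below $z$, with
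\[
\mathbf M_0S^-\ge(1-e^{-k})V,\qquad\mathbf M_iS^+\le(1+e^{-k})V\prod_{p<z}\Big(1-\frac1p\Big)\quad(1\le i\le k).
\]
\end{lemma}

\begin{proof}
Let $S^\pm(n)$ be the sum of $\beta_d^\pm$ over $d\mid\prod_i(n+h_i)$, and let $f(p)$ be the probability that $p$ divides this product. Then $1-f(p)$ equals $1-k_p/p$ under $\mathbf M_0$, and $(1-k_p/p)(1-1/p)$ under $\mathbf M_i$.

Admissibility gives $\prod_{p\le2k}(1-k_p/p)^{-1}\le\prod_{p\le2k}p\le4^{2k}$. For $p>2k$ we have $(1-k_p/p)^{-1}\le(1-1/p)^{-2k}$. By Mertens' theorem we may therefore take $\kappa=2k+1$ and $K=K_0^k$, with $K_0$ absolute. The choice $\sigma=Bk$ with $B$ large makes the relative error at most $e^{-k}$.
\end{proof}

\section{The weighted sums}\label{sec:sieve}

We now prove the first assertion of Theorem \ref{general}. Fix a small $\varepsilon>0$. Take the partition of Lemma \ref{one}, which does not depend on $k$, and the polynomial $\Psi$ of Lemma \ref{many}. Set
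\[
\theta:=\frac23-\varepsilon,\qquad\log y:=\frac{\theta\log x}{(2+B\varepsilon)k},\qquad z:=y^a,\qquad Y:=y^b .
\]
Let $N_{ij}(n)$ be the number of primes in $[y^{t_{j-1}},y^{t_j})$ dividing $n+h_i$, and let $\Psi(n)$ be the value of $\Psi$ at these counts. Our weight is
\[
w(n):=S(n)\,\Psi(n)^2 .
\]

\subsection*{The level}

The polynomial $\Psi^2$ is a fixed linear combination of products
\begin{equation}\label{binom}
\prod_{i,j}\binom{N_{ij}}{n_{ij}},\qquad\sum_{i,j}n_{ij}t_j\le2k .
\end{equation}
Such a product counts the tuples $(d_1,\dots,d_k)$ in which $d_i\mid n+h_i$ and $d_i$ is a product of distinct primes, $n_{ij}$ of them from the $j$-th range. Thus $d_1\cdots d_k\le y^{2k}$. Once $z>\max|h_i-h_l|$, the $d_i$ are pairwise coprime.

After multiplying by $S^\pm$, we meet at most $k$ classes modulo each prime factor of the modulus. Since $a\le\varepsilon$, the functions $S^\pm\Psi^2$ have level
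\[
z^{Bk}y^{2k}\le x^\theta .
\]

\subsection*{The main terms}

Under $\mathbf M_0$, the mean of (\ref{binom}) is the sum of $1/(d_1\cdots d_k)$ over pairwise coprime tuples of the above shape. Repeated primes would contribute $O(1/z)$, so by Mertens' theorem the sum tends to $\prod_{i,j}\lambda_j^{n_{ij}}/n_{ij}!$. This is the mean of (\ref{binom}) for the Poisson processes. Hence
\[
\mathbf M_0\Psi^2\longrightarrow\E\Psi^2=1 .
\]
Under $\mathbf M_i$, a prime $p\in[z,Y)$ divides $n+h_i$ with probability $2/p-1/p^2$, and any other given shift with probability $1/p-1/p^2$. The same computation then gives the Poisson mean with the intensity of $\omega_i$ doubled. By (\ref{tilt}) with $f=2$,
\[
\mathbf M_i\Psi^2\longrightarrow\frac ab\,\E\big[2^{|\omega_i|}\Psi^2\big]=a\,T_i(\Psi).
\]

The functions $S^\pm$ and $\Psi$ involve disjoint sets of primes, so the averages of $S^\pm\Psi^2$ factor. Also $S^-\Psi^2\le w\le S^+\Psi^2$, and $V\gg(\log x)^{-k}$ by admissibility. Lemmas \ref{transfer} and \ref{small}, together with $\prod_{p<z}(1-1/p)\sim e^{-\gamma}/(a\log y)$, give
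\begin{align}
\sum_{x<n\le2x}w(n)&\ge(1-e^{-k}+o(1))\,xV,\label{S0}\\
\sum_{x<n\le2x}\tau(n+h_i)\,w(n)&\le(1+e^{-k}+o(1))\,xV\,e^{-\gamma}\Big(\frac{\log x}{\log y}+2b\Big)T_i(\Psi).\label{Si}
\end{align}

\subsection*{Conclusion}

By (\ref{S0}) and (\ref{Si}), the $w$-weighted mean of $\sum_i\tau(n+h_i)$ is at most
\[
\frac{1+e^{-k}}{1-e^{-k}}\,e^{-\gamma}(C+\varepsilon)\Big(\frac{2+B\varepsilon}{2/3-\varepsilon}+\frac{2b}k\Big)k^2+o(1).
\]
Let $c>c'>3e^{-\gamma}C$. Choose first $\varepsilon$ small and then $k_0$ large, both independently of $\mathcal H$. For $k\ge k_0$ and large $x$, the mean is below $c'k^2$. By Markov's inequality, the integers with $\sum_i\tau(n+h_i)\le ck^2$ carry at least a proportion $1-c'/c$ of the total weight.

Since $z$ is a fixed power of $x$, the counts $N_{ij}(n)$ are bounded, and hence so is $w(n)$. There are therefore $\gg x(\log x)^{-k}$ such integers with $S(n)=1$. If $S(n)=1$ and $\prod_i(n+h_i)$ is not squarefree, then $p^2\mid n+h_i$ for some $i$ and some $p\ge z$. This happens for $O(x/z+\sqrt x)$ values of $n$, which is negligible. \qed

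\section{Explicit calculations}\label{sec:calc}

Here we prove that $C\le0.3116$. Take the profile (\ref{ansatz}) on $[a,b)$, and put
\[
d\nu:=g(t)^2\,\frac{dt}t=\frac{t\,dt}{(1+t)^2},\qquad L:=\nu([a,b)).
\]
By (\ref{tilt}), after division by the common factor $(a/b)e^L$, the three functionals become
\begin{equation}\label{tilted}
\begin{gathered}
I'=\E_\nu Q^2,\qquad T'=\frac{e^L}b\,\E_{2\nu}Q^2,\\
J'=aI'+\int_a^b\E_\nu\big(g(t)Q(\omega+t)-Q(\omega)\big)^2\,dt .
\end{gathered}
\end{equation}
As $a\to0$ and $b\to\infty$, we have $e^L/b\to1/e$ and $\int_a^b(1-g)^2\,dt\to1$. With $Q=1$ this gives the second row of Table \ref{tab}. For $g=1-e^{-t}$ the corresponding limits are $e^\gamma/2$ and $1/2$, which gives the first row. The function $t/(1+t)$ arises as the pointwise minimizer of $(1-g)^2+g^2/t$.

We now define the correction. Let $\varphi(t):=25/(25+t)$ and
\[
m:=\int_a^b\varphi\,d\nu,\qquad s:=\int_a^b\varphi^2\,d\nu,\qquad h:=\int_a^bt\varphi^2\,d\nu .
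\]
Put
\[
X_1:=\sum_{t\in\omega}\varphi(t)-m,\qquad X_2:=X_1^2-\sum_{t\in\omega}\varphi(t)^2,\qquad Q:=1-\frac{X_2}{40}.
\]
The generating function
\[
G(u):=e^{-um}\prod_{t\in\omega}(1+u\varphi(t))=1+uX_1+\tfrac12u^2X_2+\cdots
\]
satisfies $\E_\nu G(u)G(v)=e^{uvs}$. Comparing coefficients shows that $1,X_1,X_2$ are orthogonal under $\E_\nu$, with $\E_\nu X_1^2=s$ and $\E_\nu X_2^2=2s^2$. Hence
\[
I'=1+\frac{s^2}{800}.
\]

Next, $X_2(\omega+t)-X_2(\omega)=2\varphi(t)X_1$, and so
\[
g(t)Q(\omega+t)-Q(\omega)=-(1-g(t))\,Q-\frac{g(t)\varphi(t)}{20}\,X_1 .
\]
The two terms are orthogonal. Since $g^2\,dt=t\,d\nu$, we get
\[
J'=I'\Big(a+\int_a^b(1-g)^2\,dt\Big)+\frac{sh}{400}.
\]

For the intensity $2\nu$, define $\widetilde X_1,\widetilde X_2$ in the same way with $2m$ in place of $m$. They are orthogonal to $1$ and to each other, with mean squares $2s$ and $8s^2$. Since $X_2=\widetilde X_2+2m\widetilde X_1+m^2$,
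\[
\E_{2\nu}Q^2=\Big(1-\frac{m^2}{40}\Big)^2+\frac{m^2s+s^2}{200}.
\]

It remains to let $a\to0$ and $b\to\infty$. Partial fractions give
\[
\int_0^\infty\frac{t\,dt}{(1+t)^2(t+u)}=\frac{u\log u-u+1}{(u-1)^2}\qquad(u>1).
\]
We use this formula and its derivative at $u=25$, together with $t\varphi^2=25(\varphi-\varphi^2)$. The limiting values are
\begin{align*}
m&=\frac{25\,(25\log25-24)}{24^2}=2.451037\ldots,\\
s&=\frac{625\,(26\log25-48)}{24^3}=1.613623\ldots,\\
h&=25(m-s)=20.9353\ldots
\end{align*}
Substituting, we obtain
\[
I'\to1.003254\ldots,\qquad J'\to1.087709\ldots,\qquad eT'\to0.783666\ldots
\]
Therefore
\[
C\le\frac{1.08771\cdot0.78367}{e\cdot1.00325^2}<0.3116 .
\]
This completes the proof of Theorem \ref{main}.

\section{A lower bound for the quotient}\label{sec:lower}

We prove that $C\ge25/108$ with a Bellman function, as in the verification arguments of stochastic control. Put $\kappa:=25/27$ and, for $t,u>0$,
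\[
\Phi(t,u):=\frac{\kappa u^2}{t+u},\qquad A(t,u):=-\partial_t\Phi(t,u),\qquad H(t,u):=\frac{\Phi(t,\sqrt2\,u)-\Phi(t,u)}t .
\]

\begin{lemma}\label{bellman}
For all $t,u>0$ and all real $\alpha,\beta$, we have $A\alpha^2-H\beta^2\le(\alpha-\beta)^2$.
\end{lemma}

\begin{proof}
With $r=t/u$,
\[
A=\frac\kappa{(1+r)^2},\qquad H=\frac{\kappa\,(r+2-\sqrt2)}{r(r+1)(r+\sqrt2)} .
\]
The minimum of $(\alpha-\beta)^2+H\beta^2$ over $\beta$ is $H\alpha^2/(1+H)$. So it suffices to show that $1/A-1/H\ge1$. After clearing denominators, this reads
\[
(3-2\sqrt2)\,r^2+(5-3\sqrt2-\kappa)\,r+(2-\sqrt2)(1-\kappa)\ge0 .
\]
The discriminant is $0.0284\ldots-0.0297\ldots<0$, so the inequality holds.
\end{proof}

Let $\psi$ be a profile on $[a,b)$. Fix $u_0>0$ and put $u(t):=u_0\,2^{|\omega\cap[a,t)|/2}$. Following $\Phi(t,u(t))$ from $a$ to $b$ gives
\[
\Phi(a,u_0)=\Phi(b,u(b))+\int_a^bA(t,u(t))\,dt-\sum_{t\in\omega}t\,H(t,u(t)).
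\]
Each term is $O(2^{|\omega|})$, so we may multiply by $\psi^2$ and take expectations. Adding the point $t$ to $\omega$ does not change $u(t)$. Thus (\ref{mecke}) and Lemma \ref{bellman} give
\begin{align*}
\Phi(a,u_0)\,I(\psi)&=\E\big[\Phi(b,u(b))\psi^2\big]+\int_a^b\E\big[A\,\psi(\omega)^2-H\,\psi(\omega+t)^2\big]\,dt\\
&\le\kappa u_0^2\,T(\psi)+J(\psi)-aI(\psi).
\end{align*}
Since $\Phi(a,u_0)\ge\kappa u_0-a$, it follows that $\kappa u_0I\le\kappa u_0^2T+J$. The choice $u_0=I/(2T)$ gives $JT\ge\kappa I^2/4$. This completes the proof of Theorem \ref{general}. \qed

\subsection*{General polynomial weights}

The product structure in Lemma \ref{many} loses nothing asymptotically. Let $\Psi$ be any polynomial in the $N_{ij}$, for any partition, with $\E\Psi^2=1$ and weighted degree $d$. Let $J_i(\Psi)$ be the functional $J$ applied in the variable $\omega_i$ and averaged over the other variables.

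Apply the inequality $\sqrt{JT}\ge\sqrt C\,I$ in $\omega_i$ and average over the other variables. Cauchy--Schwarz then gives $J_iT_i\ge C$, and a second application gives
\[
\sum_iJ_i(\Psi)\cdot\sum_iT_i(\Psi)\ge Ck^2 .
\]
The Charlier expansion and (\ref{DJ}) show that $\sum_iJ_i\le d+ka$. The level condition $z^{Bk}y^{2d}\le x^{2/3}$ forces $\log x/\log y\ge3(d+ka)$. So the bound supplied by (\ref{S0}) and (\ref{Si}) is always at least
\[
3e^{-\gamma}Ck^2>0.389\,k^2 .
\]
This limitation concerns the argument of Section \ref{sec:sieve}; we make no claim about other sieves.

\section{Further remarks}

\begin{itemize}
\item We have not determined $C$. Richer corrections $Q$ in (\ref{tilted}), and better functions $\Phi$ in Section \ref{sec:lower}, should narrow the interval in Theorem \ref{general}.
\item The exponent $2/3$ enters only through Lemma \ref{transfer}. If that lemma holds for all $\theta<\theta_0$, then the constant $3e^{-\gamma}C$ becomes $2e^{-\gamma}C/\theta_0$, which is below $0.35$ for $\theta_0=1$. All our moduli are $x^{O(1/k)}$-smooth, so the estimates of \cite{Irving,WX} should give a small further gain. We have not carried this out.
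\end{itemize}

\end{document}
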